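\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lema}[pro]{Lemma}
\numberwithin{equation}{section}
\newcommand{\w}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Conformal Killing forms on non-compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the conformal Killing forms of odd degree $3\le p\le 2m-3$ on arbitrary K\"ahler manifolds of complex dimension $m\geq 3$. We also determine all special $m$-forms, including those left open by Nagy and Semmelmann. In even degree we replace compactness in the known classification by a pointwise condition on the Ricci tensor. Complete metrics built from hyperbolic monopoles show that some such condition is needed.
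\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M^{2m},g,J)$ is a connected K\"ahler manifold with $m\geq 3$ and K\"ahler form $\omega$. We are concerned with the conformal Killing equation
\begin{equation}\label{ck}
\nabla_X\psi=X\lrcorner\,A+X^\flat\w B
\end{equation}
for a $p$-form $\psi$, where necessarily $A=\frac1{p+1}d\psi$ and $B=-\frac1{2m-p+1}d^\star\psi$. Its primitive solutions of type $(1,m-1)$ are the \emph{special $m$-forms}. These satisfy
\begin{equation}\label{special}
\nabla_X\varphi=X^{1,0}\w\tau+\tfrac i2\,\omega\w(X\lrcorner\,\tau)
\end{equation}
for some $\tau$ of type $(0,m-1)$. No global assumption is made on $M$ unless it is stated.

\subsection{Motivation}
For compact $M$ and $2\le p\le 2m-2$ the solutions of \eqref{ck} are known. Moroianu and Semmelmann \cite{MS} used Hodge theory to show that they are sums of parallel forms, real parts of special $m$-forms, and forms of \emph{Hamiltonian type}
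\begin{equation}\label{ham}
\omega^{k-1}\w\bigl(\chi-\tfrac1{2k}\la\chi,\omega\ra\,\omega\bigr),
\end{equation}
where $\chi$ is a Hamiltonian $2$-form in the sense of \cite{ACG}. Nagy and Semmelmann \cite{NS} proved that special $m$-forms on compact manifolds are parallel. Compactness is also assumed in the recent classification of conformal Killing $2$-forms on symmetric spaces \cite{MS2}.

Much less is known locally. The main theorem of \cite{NS} solves \eqref{special} provided $\bar\partial\tau\not\equiv0$; the case $\bar\partial\tau=0$ is left open there, apart from Ricci flat metrics. The $J$-invariant $2$-forms are treated in \cite[Appendix A]{ACG}. We know of no local classification of general solutions of \eqref{ck} in any degree $2\le p\le 2m-2$.

\subsection{Main results}
The first result removes the hypothesis on $\tau$ from \cite[Theorem 1.1]{NS}. A \emph{cone vector field} is a vector field $V$ with $\nabla V=1$.

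\begin{teo}\label{main1}
Let $(\varphi,\tau)$ be any solution of \eqref{special} with $\varphi$ not parallel. Exactly one of the following holds.
\begin{itemize}
\item[(i)] $g$ is Ricci flat, with a cone vector field $V$ and a parallel $(0,m)$-form $\Psi\neq0$. We have $\tau=V\lrcorner\,\Psi$ and, up to a parallel form, $\varphi=\frac12V^{1,0}\w\tau$.
\item[(ii)] $g$ is Ricci flat, with a cone vector field $V$, and $\tau$ is parallel. Up to a parallel form, $\varphi=V^{1,0}\w\tau+\frac i2\omega\w(V\lrcorner\,\tau)$.
\item[(iii)] $g$ is not Einstein and the zeros of $z=|\varphi|$ are isolated. Off these zeros, $z^{-2}g$ is a Ricci flat K\"ahler metric with parallel complex volume form $z^{-m-1}\varphi$.
\end{itemize}
We have $\bar\partial\tau\equiv0$ precisely in case \textup{(ii)}. If $g$ is complete then $M=\mathbb C^m$.
\end{teo}

In case (iii) the theorem of \cite{NS} therefore applies, and $g$ is locally one of the explicit Calabi type metrics found there. K\"ahler metrics conformal to Einstein metrics were classified in \cite{DM}.

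Next we turn to the full equation \eqref{ck}. Call $\psi$ \emph{conical} if
\begin{equation}\label{conical}
\psi=\psi_0+V\lrcorner\,A_0+V^\flat\w B_0+\tfrac12|V|^2C-V^\flat\w(V\lrcorner\,C),
\end{equation}
where $\psi_0,A_0,B_0,C$ are parallel forms and $\nabla V$ is the orthogonal projection onto a parallel distribution $E$ containing $V$. We require that $X\lrcorner\,A_0+X^\flat\w B_0=0$ for $X\perp E$, and that $C=0$ unless $E=TM$. Such forms solve \eqref{ck}; formula \eqref{conical} is modelled on the general solution in flat space.

\begin{teo}\label{main2}
Let $\psi$ be a real conformal Killing form of odd degree $3\le p\le 2m-3$. Then either $\psi$ is conical, or $p=m$ and $\psi=\varphi+\bar\varphi$ with $\varphi$ as in Theorem \ref{main1}\textup{(iii)}. If $g$ is complete and $\psi$ is not parallel, then $\psi$ is conical and $V$ lifts to an Euler vector field of a Euclidean factor of the universal cover.
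\end{teo}

In even degree we use the following condition on the eigenvalues $\rho_1,\dots,\rho_m$ of the Ricci tensor on $T^{1,0}M$:
\begin{equation}\tag{R}
\rho_i+\rho_j\neq0\ \text{ for all } i\neq j,\ \text{ on a dense subset of }M.
\end{equation}
It holds, for instance, when the Ricci tensor is definite.

\begin{teo}\label{main3}
Assume \textup{(R)}, and let $\psi$ be a real conformal Killing form of even degree $2\le p\le 2m-2$. If $p\ne m$ then $\psi$ is of Hamiltonian type, up to a parallel form. If $p=m\geq6$ the same holds locally, after subtracting the real part of a special $m$-form.
\end{teo}

\subsection{Outline of proofs}
The curvature of a K\"ahler metric has type $(1,1)$, so the Ricci identity for $\psi$ is very restrictive. In section \ref{integ} we show that, apart from three trace terms, the action of the curvature on $\psi$ is carried by trace-free tensors $S^b\in\Sym^2T^*\otimes\Lambda^bT$, where $T=T^{1,0}M$. As in \cite{MS}, the bookkeeping is done with the Lefschetz decomposition. Section \ref{models} treats the forms annihilated by the curvature, and the special forms. In section \ref{class} we prove that $S^b=0$ in odd degree. The main tool there is Simons' theorem on holonomy systems, applied pointwise.

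\subsection{Further results}
One might expect the three families above to account for all solutions of \eqref{ck}, at least on complete manifolds. In even degree this is false.

\begin{teo}\label{main4}
For each $m\geq3$ there are complete K\"ahler manifolds $M^{2m}$ which carry, in every even degree $2\le p\le 2m-2$, a conformal Killing form that is not a sum of conical forms, forms of Hamiltonian type and real parts of special $m$-forms.
\end{teo}

The examples extend LeBrun's hyperbolic Ansatz \cite{L} to higher dimensions. We do not classify the even degree solutions when (R) fails or when $p=m=4$, and we do not treat K\"ahler surfaces.

\section{Preliminaries}
\subsection{Conformal Killing forms}
Equation \eqref{ck} is invariant under the Hodge star, and under $(g,\psi)\mapsto(u^2g,u^{p+1}\psi)$. A solution is determined by its $2$-jet at one point \cite{S}. The Hodge star preserves the families \eqref{ham} and \eqref{conical}. Until section \ref{examples} we therefore assume that $\psi$ is real and $2\le p\le m$. Put $p'=2m-p$.

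Write $\iota_X=X\lrcorner$, $\ep_X=X^\flat\w$ and $R_{X,Y}=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. With $\{e_i\}$ an orthonormal frame, set
$$P_X=\tfrac1p\sum\ep_{e_i}R_{X,e_i}\psi,\qquad w=\tfrac1{p'}\sum\iota_{e_i}P_{e_i},\qquad Q_X=\tfrac1{p'}\sum\iota_{e_i}R_{X,e_i}\psi-\iota_Xw .$$
Differentiate \eqref{ck}, skew-symmetrise and contract, using $dA=0$ and $d^\star B=0$. With $C=-\frac1pdB$ this gives the prolongation formulae (compare \cite{S})
\begin{gather}
\nabla_XA=\ep_XC+P_X,\qquad\nabla_XB=-\iota_XC+Q_X,\label{prol}\\
R_{X,Y}\psi=\iota_YP_X-\iota_XP_Y+\ep_YQ_X-\ep_XQ_Y.\label{ricci}
\end{gather}

\subsection{Elements of K\"ahler geometry}
The letters $c,d,e$ denote vectors in $T=T^{1,0}M$. We put $\la c,d\ra=g(c,\bar d)$ and $d^*=\la\cdot,d\ra$, and identify $\Lambda^{0,b}$ with $\Lambda^bT$. A letter $c$ or $d$ occurring both barred and unbarred in one term is summed over a unitary frame.

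Recall that $R_{c,d}=0$ and $R_{c\bar d}^*=R_{d\bar c}$, and that $\la R_{c\bar d}e,e'\ra$ is symmetric in $c,e$ and in $d,e'$. The Ricci endomorphism is $\rho=R_{c\bar c}$.

The operators $\ell=\ep_{\bar c}\ep_c=-i\omega\w$ and $\lambda=\iota_{\bar c}\iota_c$ are adjoint, and
$$[\iota_c,\ell]=\ep_c,\quad[\iota_{\bar c},\ell]=-\ep_{\bar c},\quad[\lambda,\ep_c]=-\iota_c,\quad[\lambda,\ep_{\bar c}]=\iota_{\bar c}.$$
On primitive $j$-forms, the primitive parts of $\ep_c$ and $\ep_{\bar c}$ are
$$\ep^0_c=\ep_c+\tfrac1{m-j+1}\ell\iota_c,\qquad\ep^0_{\bar c}=\ep_{\bar c}-\tfrac1{m-j+1}\ell\iota_{\bar c}.$$

By Pieri's rule, $T^*\otimes\Lambda^{a,b}_0$ is the sum of $\Lambda_0^{a+1,b}$, $\Lambda_0^{a,b-1}$ and, if $a\geq1$, a Cartan summand. The first two are embedded by $\iota_c$ and $\ep_c^0$. The Cartan summand does not occur in the $U(m)$-module $\Lambda^\star$. Hence $T^*\otimes\Lambda^\star$ is the orthogonal sum of the \emph{trace terms} $\iota_c\alpha+\ep_c\beta$ and of
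$$\mathcal C=\{\xi:\ep_{\bar c}\xi_c=\iota_{\bar c}\xi_c=0\},$$
and $\mathcal C$ has no irreducible summand in common with $\Lambda^\star$. For $a=1$ the Cartan summand is the trace-free part $\mathcal W^b$ of $\Sym^2T^*\otimes\Lambda^bT$. For $S\in\mathcal W^b$ we write $S(c,e)=\iota_eS_c$.

Let $\psi=\sum\ell^h\psi_{a,b}$ and $C=\sum\ell^hC_{a,b}$ be the decompositions into primitive forms of type $(a,b)$. Similarly write $A=\sum\ell^kA_{a,b}$ and $B=\sum\ell^{k-1}B_{a,b}$. Here $2k=p+1-a-b$, and we put $l=m-p+k$. Then \eqref{ck} reads
\begin{equation}\label{nodes}
\nabla_c\psi_{a,b}=\iota_cu^1_{a+1,b}+\ep^0_cu^2_{a,b-1},\qquad
\nabla_{\bar c}\psi_{a,b}=\iota_{\bar c}u^3_{a,b+1}+\ep^0_{\bar c}u^4_{a-1,b},
\end{equation}
where, omitting the indices $a,b$,
$$u^1=\frac{lA-B}{k+l},\qquad u^2=B+kA,\qquad u^3=\frac{lA+B}{k+l},\qquad u^4=B-kA.$$
If $\psi_{a,b}$ vanishes on an open set, then so do the four forms $u^i$ in \eqref{nodes}. For $k=0$ only $u^1=u^3=A_{a,b}$ occur. For $k\geq1$ any two of the $u^i$ determine $A_{a,b}$ and $B_{a,b}$, with one exception: if $p=m$, then $u^1,u^4$ are proportional and so are $u^2,u^3$.

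\subsection{The curvature algebra}
At a point of $M$, let $\g\subseteq\mathfrak u(T)$ be the Lie algebra generated by the endomorphisms $R_{X,Y}$. We use the algebraic form of Berger's theorem \cite{Si,O}, specialised to K\"ahler curvature tensors.

\begin{teo}[Berger, Simons]\label{simons}
There are splittings $T=T_0\oplus T_1\oplus\cdots$ and $\g=\bigoplus_{i\geq1}\g_i$ such that $\g_i$ acts irreducibly on $T_i$ and trivially on its orthogonal complement. Each $\g_i$ is $\mathfrak u(T_i)$, $\mathfrak{su}(T_i)$, $\mathfrak{sp}(T_i)$, or the holonomy algebra of a Hermitian symmetric space with curvature tensor $R|_{T_i}$.
\end{teo}

In the first and last cases $\g_i$ contains $J|_{T_i}$; in the other two $\rho|_{T_i}=0$. In the last case $\rho|_{T_i}$ is a non-zero scalar. Vectors in $T_0$ are called \emph{null}. If $c$ lies in a $\g$-invariant subspace and $d$ is orthogonal to it, then $R_{c\bar d}=0$.

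If $\g_i=\mathfrak{sp}(T_i)$, let $j$ be the quaternionic structure and $\Omega(c,e)=\la e,jc\ra$ the symplectic form. Then
\begin{equation}\label{hk}
R_{c,\overline{jc'}}=R_{c',\overline{jc}}\qquad(c,c'\in T_i).
\end{equation}

\section{Integrability conditions}\label{integ}
\subsection{The trace terms}
Since $R$ has type $(1,1)$, identity \eqref{ricci} holds for each component of $\psi$ of type $(r,s)$ separately. For such a component put
$$x=\iota_{\bar c}\ep_dR_{c\bar d}\psi,\qquad y=x-R_{c\bar c}\psi .$$
The Bianchi identity gives $\ep_{\bar c}\ep_dR_{c\bar d}=0$. Commuting this with $\lambda$ once and twice yields
\begin{equation}\label{bianchi}
\ep_{\bar c}\iota_dR_{c\bar d}=\iota_{\bar c}\ep_dR_{c\bar d},\qquad\iota_{\bar c}\iota_dR_{c\bar d}=0 .
\end{equation}
Thus the maps $\psi\mapsto x$ and $\psi\mapsto y$ commute with $\ell$ and $\lambda$. Complex conjugation exchanges the roles of $(x,r)$ and $(y,s)$. Moreover $pp'w=x+y$ and
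\begin{equation}\label{traces}
\ep_{\bar c}P_c=0,\quad\iota_{\bar c}P_c=\frac xp,\quad\ep_{\bar c}Q_c=\frac{sx-ry}{pp'},\quad\iota_{\bar c}Q_c=-\lambda w .
\end{equation}
Call $(a,b)$ \emph{exceptional} if it is $(1,1)$, or if $p=m$ and it is $(1,m-1)$ or $(m-1,1)$.

\begin{lema}\label{xy}
The components of $x$ and $y$ with non-exceptional index vanish. If $p=m$, those of index $(m-1,1)$ satisfy $(m+1)x=(m-1)y$.
\end{lema}
\begin{proof}
By \eqref{ricci}, $\iota_dP_c+\ep_dQ_c$ is symmetric in $c,d$. Contract it with the skew expressions $\ep_{\bar c}\ep_{\bar d}$ and $\iota_{\bar c}\ep_{\bar d}+\ep_{\bar c}\iota_{\bar d}$. Also take the trace of \eqref{ricci} for $(X,Y)=(c,\bar d)$. Using \eqref{traces} we obtain, in this order,
\begin{gather}
\ell(sx-ry)=0,\label{t1}\\
(r-1)p'x+(m-s-1)(sx-ry)=\ell\lambda(x+y),\label{t2}\\
(p-1)p'(x-y)=2(sx-ry).\label{t3}
\end{gather}
Consider a component in $\ell^h\Lambda_0^{a,b}$, on which $\ell\lambda=h(m-p+h+1)$.

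Unless $h=0$ and $p=m$, \eqref{t1} gives $sx=ry$, and then \eqref{t3} gives $x=y$. So $x\neq0$ forces $r=s$. Now \eqref{t2} becomes $h(m-2r+h+1)=(r-1)(m-r)$. The left side increases with $h$, so $h=r-1$ and $(a,b)=(1,1)$.

If $h=0$ and $p=m$, then \eqref{t2} and its conjugate read
$$(r-1)(mx+sx-ry)=0,\qquad(s-1)(my+ry-sx)=0 .$$
For $r,s\neq1$ these give $x=y=0$. For $s=1$ the first is the stated relation.
\end{proof}

\subsection{The action of the curvature}
\begin{pro}\label{curv}
There are sections $S^b$ of $\mathcal W^b$, where $0\le b\le\min(p,m-1)$ and $p-b$ is even, with the following properties.
\begin{itemize}
\item[(i)] The $\mathcal C$-components of $P_c$ and $Q_c$ are $\sum\ell^hS^b_c$ and $-\sum h\ell^{h-1}S^b_c$, where $2h=p-b$.
\item[(ii)] $S^b$ is the $\mathcal W^b$-component of $\nabla^{1,0}\nabla^{1,0}\psi_{0,b}$.
\item[(iii)] For $(a,b)\neq(1,1)$, the form $R_{c\bar d}\psi_{a,b}$ is the sum of those of the following terms which apply:
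$$\begin{array}{llll}
\frac{m-p}{m-b-1}\,\iota_{\bar d}S^{b+1}_c&\text{if }a=1,\qquad&-(p-b)\,\ep^0_{\bar d}S^b_c&\text{if }a=2,\\[1mm]
\pm\frac{m-p}{m-a-1}\,\iota_c\overline{S^{a+1}_d}&\text{if }b=1,&\pm(p-a)\,\ep^0_c\overline{S^a_d}&\text{if }b=2.
\end{array}$$
For $p=m$ the left column is omitted. In that case there is a further term $\ep^0_c\iota_{\bar d}\hat\varphi$ if $(a,b)=(m-1,1)$, where $\hat\varphi=R_{c\bar c}\psi_{m-1,1}$, and a conjugate term if $(a,b)=(1,m-1)$.
\end{itemize}
\end{pro}
\begin{proof}
(i) Work with the component of type $(r,s)$. By equivariance, the $\mathcal C$-components $P',Q'$ also satisfy $\iota_dP'_c-\iota_cP'_d+\ep_dQ'_c-\ep_cQ'_d=0$. Contracting with $\ep_{\bar d}$ and with $\iota_{\bar d}$ gives
$$(r-1)P'_c+\ell Q'_c=0,\qquad\lambda P'_c+(m-s-1)Q'_c=0 .$$
Hence $\ell\lambda P'=(r-1)(m-s-1)P'$. On $\ell^h$ times a primitive $(p+1-2h)$-form we have $\ell\lambda=h(m-p+h)$. This increases with $h$ and takes the required value at $h=r-1$. So $P'_c=\ell^{r-1}S_c$ with $S\in\mathcal W^b$ and $b=p+2-2r$. The formula for $Q'$ follows because $\ell$ is injective on $(p-1)$-forms.

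(ii) The Cartan part of $\nabla^2_{c,e}\psi=\iota_e\nabla_cA+\ep_e\nabla_cB$ is $\iota_eP'_c+\ep_eQ'_c=\sum\ell^h\iota_eS^b_c$.

(iii) The contribution of $S^b$ to \eqref{ricci} for $(X,Y)=(c,\bar d)$ is
$$\ell^h\iota_{\bar d}S^b_c-2h\ell^{h-1}\ep_{\bar d}S^b_c=\tfrac{m-p}{m-b}\ell^h\iota_{\bar d}S^b_c-(p-b)\ell^{h-1}\ep^0_{\bar d}S^b_c .$$
Conjugation gives the second row.

The rest of $R_{c\bar d}\psi$ lies in the space of tensors obtained by applying to forms one of $\iota_c,\ep_c$ and one of $\iota_{\bar d},\ep_{\bar d}$, in either order. This space is stable under $\ell$ and $\lambda$. Its elements are determined by their contractions with the adjoint operators, and these contractions vanish on the terms already found. By \eqref{bianchi}, the contractions of $R_{c\bar d}\psi$ reduce to $x$ and $y$. So Lemma \ref{xy} settles the non-exceptional indices.

For the index $(m-1,1)$ the same lemma gives $x=-\frac{m-1}2\hat\varphi$ and $x-y=\hat\varphi$. The tensor $\ep^0_c\iota_{\bar d}\hat\varphi=(\ep_c+\frac12\ell\iota_c)\iota_{\bar d}\hat\varphi$ has exactly these contractions.
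\end{proof}

\section{Conical forms and special forms}\label{models}
\subsection{Forms annihilated by the curvature}
\begin{pro}\label{flat}
If $R_{X,Y}\psi=0$ for all $X,Y$, then $\psi$ is conical.
\end{pro}
\begin{proof}
Here $P=Q=0$, so \eqref{prol} gives
\begin{equation}\label{RAB}
R_{X,Y}A=\ep_Y\nabla_XC-\ep_X\nabla_YC,\qquad R_{X,Y}B=\iota_X\nabla_YC-\iota_Y\nabla_XC .
\end{equation}
We first show that $C$ is parallel. By \eqref{RAB}, $\ep_d\nabla_cC$ and $\iota_d\nabla_cC$ are symmetric in $c,d$. A tensor which is symmetric in $c,d$ and skew in $d,e$ is zero, so $\ep_e\ep_d\nabla_cC=\iota_e\iota_d\nabla_cC=0$. Thus $\nabla^{1,0}C^{r,s}=0$ whenever $r\geq2$ or $s\le m-2$.

By conjugation $\nabla^{0,1}C^{1,p-1}=0$. Then $dC=0$ gives $\partial C^{0,p}=0$, that is $\nabla^{1,0}C^{0,p}=0$. There remains only $\Sigma=\nabla^{1,0}C^{1,m-1}$, when $p=m$.

Suppose that $\Sigma\neq0$ on an open set. We have $\nabla^2_{e,c}A^{1,m}=\ep_c\Sigma_e$ and $\nabla^3_{e,d,c}\psi^{0,m}=2\iota_c\ep_d\Sigma_e$. So this set contains a point where $A^{1,m}\neq0$ and $\psi^{0,m}\ne0$. As $R\psi^{0,m}=0$, we have $\rho=0$ there. By \eqref{RAB} the curvature also annihilates $A^{1,m}\in T^*\otimes\Lambda^mT$. Hence there is a real vector $X\neq0$ with $R_{X,\cdot}=0$. Now
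$$0=\sum\ep_{e_i}R_{X,e_i}B=-(p-1)\nabla_XC .$$
Then \eqref{RAB} gives $\iota_X\nabla_YC=\ep_X\nabla_YC=0$, so $\nabla C=0$ at this point. This contradiction shows that $C$ is parallel.

If $C\neq0$, the bundle map $X\mapsto(\ep_XC,-\iota_XC)$ is parallel and injective. Let $V$ be the preimage of the orthogonal projection of $(A,B)$ onto its image. By \eqref{prol}, $\nabla V=1$, and the forms $A_0=A-\ep_VC$ and $B_0=B+\iota_VC$ are parallel. Differentiation shows that \eqref{conical} holds with $\psi_0$ parallel.

If $C=0$, then $\Phi(X)=\iota_XA+\ep_XB$ is parallel. Let $E=(\ker\Phi)^\perp$, and let $V\in E$ be such that $\Phi(V)$ is the projection of $\psi$ onto the image of $\Phi$. Then $\nabla V$ is the projection onto $E$, and $\psi-\Phi(V)$ is parallel.
\end{proof}

\subsection{Special forms}
From now on we replace $(\varphi,\tau)$ in \eqref{special} by its complex conjugate. Let $K=\Lambda^{m,0}$. Contraction identifies $T\otimes K$ with $\Lambda^{m-1,0}$. The map $c\otimes d\otimes\nu\mapsto\ep_c\iota_d\nu$ identifies $\Sym^2T\otimes K$ with $\Lambda_0^{m-1,1}$. Then $\ep^0_c\tau$ becomes the symmetric product $c\cdot\tau=\frac12(c\otimes\tau+\tau\otimes c)$, and \eqref{special} reads
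$$\nabla_c\varphi=c\cdot\tau,\qquad\nabla_{\bar c}\varphi=0 .$$
As $R_{c,d}=0$, it follows that $\nabla_c\tau=fc$ and $\nabla_cf=0$, where $f=\frac1m\partial\tau\in K$.

Put $H(d^*,\cdot)=\nabla_{\bar d}\tau$, so that $R_{c\bar d}\varphi=-c\cdot H(d^*,\cdot)$. For $\eta=d^*$ write $\mathsf R(c,e;\eta,\zeta)=\zeta(R_{c\bar d}e)$. Then for all $\xi,\eta,\zeta\in T^*$,
\begin{multline}\label{spR}
\mathsf R(c,\varphi\xi;\eta,\zeta)+\mathsf R(c,\varphi\zeta;\eta,\xi)\\
=\eta(\rho c)\varphi(\xi,\zeta)-\tfrac12\xi(c)H(\eta,\zeta)-\tfrac12\zeta(c)H(\eta,\xi).
\end{multline}
Contracting $c$ with $\xi$ shows that $H$ is symmetric. Contracting $c$ with $\eta$ gives
\begin{equation}\label{Hrho}
H=(\tr\rho)\varphi-\rho\varphi-(\rho\varphi)^t .
\end{equation}
Put $\grad f=\nabla_{\bar c}f\otimes c$. The two contractions of $\nabla^2_{c,\bar d}\tau=R_{c\bar d}\tau+(\nabla_{\bar d}f)c$ yield
\begin{equation}\label{divH}
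\dv H=m\grad f=(\rho-\tr\rho)\tau+\grad f .
\end{equation}

\begin{lema}\label{rank}
At a point where $H\neq0$, let $D\subseteq T$ be the image of $\varphi$ and $r=\dim D$. Then $r\neq2$, $\rho$ acts on $D$ as a scalar $\mu$, and $H=\kappa\varphi$, where
$$\kappa=\tr\rho-2\mu,\qquad(r-2)\mu=(m-r+1)\kappa .$$
\end{lema}
\begin{proof}
Let $v=\varphi\xi$. From \eqref{spR} at $(c,\xi,\zeta)=(v,\xi,\zeta)$ subtract one half of \eqref{spR} at $(\varphi\zeta,\xi,\xi)$. This gives
\begin{equation}\label{Rvv}
\mathsf R(v,v;\eta,\zeta)=\eta(\rho v)\zeta(v)-\tfrac12\varphi(\xi,\xi)\bigl(H(\eta,\zeta)+\eta(\rho\varphi\zeta)\bigr).
\end{equation}
The left side is symmetric in $\eta,\zeta$. Hence $v$ is an eigenvector of $\rho$ whenever $\varphi(\xi,\xi)=0$. If $r=1$, then $\varphi(\xi,\xi)\varphi=v\otimes v$, and the same symmetry gives $\rho v\w v=0$.

For $r\geq3$ these eigenvectors fill an irreducible quadric cone which spans $D$. So $\rho$ is scalar on $D$ when $r\neq2$. For $r=2$, $\varphi$ is a product of two eigenvectors. In all cases \eqref{Hrho} gives $H=\kappa\varphi$ with $\kappa$ real and non-zero.

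If $\zeta$ annihilates $D$, then \eqref{spR} gives $\mathsf R(c,v;\eta,\zeta)=-\frac\kappa2\zeta(c)\eta(v)$. Combine this with the polarisation of \eqref{Rvv} and contract $c$ with $\zeta$. The result is
$$\rho v=\tfrac r2\rho v-\tfrac\kappa2v-(m-r)\tfrac\kappa2v ,$$
which proves the remaining claims.
\end{proof}

\begin{lema}\label{calabi}
On $U=\{H\neq0\}$ the tensor $\varphi$ has rank one and $g$ is nowhere Einstein. With $z=|\varphi|$, the function $\kappa z^{1-m}$ is locally constant, and
\begin{equation}\label{profile}
|dz|^2=\tfrac12|\tau|^2=z|f|,\qquad d|f|^2=2\kappa|f|\,dz .
\end{equation}
Moreover $z^{-m-1}\varphi$ is a parallel complex volume form for $z^{-2}g$.
\end{lema}
\begin{proof}
Work on an open subset of $U$ where $r$ is constant. If $\xi$ annihilates $D$, differentiating $\varphi(\xi,\xi)=0$ gives $\xi(\tau)=0$. So $\tau\in D$. As $\dv H=\varphi(\partial\kappa)+\frac{m+1}2\kappa\tau$, equation \eqref{divH} yields
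\begin{equation}\label{dk}
\varphi(\partial\kappa)=-\Bigl(\tfrac{m+1}2\kappa+\tfrac m{m-1}(\kappa+\mu)\Bigr)\tau .
\end{equation}
Since $\nabla^2_{\bar e,\bar d}\tau$ is symmetric, $\grad\kappa\w v=0$ for all $v\in D$.

If $r\geq3$, then $\kappa$ is therefore locally constant, and $\mu$ has the sign of $\kappa$. So \eqref{dk} gives $\tau=0$, whence $H=0$. This is impossible. Thus $r=1$, $\mu=-m\kappa$ and $\tr\rho=(1-2m)\kappa\neq m\mu$.

Write $\varphi=\varphi_1Z\cdot Z$ and $\tau=\tau_1Z$, with $|Z|=1$ and $\varphi_1,\tau_1\in K$. From $\nabla_c\varphi=c\cdot\tau$ we read off
$$\partial\ln z^2=\frac{\tau_1}{\varphi_1}Z^*,\qquad\nabla_cZ\equiv\frac{\tau_1}{2\varphi_1}c\pmod D .$$
Hence $f=\tau_1^2/2\varphi_1$. Equation \eqref{dk} becomes $\partial\ln|\kappa|=(m-1)\partial\ln z$, and \eqref{divH} gives $\grad f=\kappa\tau$. These relations imply \eqref{profile}.

Finally let $W$ be the real gradient of $\ln z$, so that $g(W,Z)=\tau_1/2\varphi_1$. As a form, $\varphi=\ep_Z\iota_Z\varphi_1$. Therefore $\iota_W\varphi=\frac12\tau$ and $\ep_W\varphi=\frac12\ell\tau$, and the equation for $\varphi$ takes the shape
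$$\nabla_X\varphi=\iota_X\ep_W\varphi+\ep_X\iota_W\varphi .$$
By the conformal change formula for $\nabla$, this says that $z^{-m-1}\varphi$ is parallel for $z^{-2}g$. It is a volume form for the almost complex structure obtained by reversing $J$ along $D$.
\end{proof}

\begin{lema}\label{extend}
Let $\psi$ be a real conformal Killing $m$-form such that $U=\{R\psi\neq0\}$ is not empty. Suppose that $\psi=\varphi+\bar\varphi$ on $U$, with $\varphi$ special. Then $M\setminus U$ is discrete. Near each of its points $o$ we have $z\sim\mathrm{const}\cdot\mathrm{dist}(o,\cdot)^2$, with a non-zero constant.
\end{lema}
\begin{proof}
Let $U_0$ be a component of $U$ and let $o\in\partial U_0$. On $U_0$ the function $|H|$ is a non-zero constant multiple of $z^m$, and $H\to0$ at $o$. So $z\to0$, and $\tau\to0$ by \eqref{profile}. Hence $\psi$ and $\nabla\psi$ vanish at $o$, and there $\nabla^2_{X,Y}\psi=2\,\mathrm{Re}(f\,c\cdot d)$, where $c,d\in T$ are the components of $X,Y$.

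As $\psi$ is determined by its $2$-jet, $f(o)\neq0$. Thus $o$ is an isolated zero of the stated order. A small punctured ball around $o$ is connected, meets $U_0$, and contains no point of $\partial U_0$. It therefore lies in $U_0$. So $\overline{U_0}$ is open and closed, and equals $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $H\not\equiv0$, then Lemmas \ref{calabi} and \ref{extend} give (iii), and $f\not\equiv0$ by \eqref{profile}.

Let $H\equiv0$. Then $f$ is parallel by \eqref{divH}. If $f\neq0$, then $\rho=0$, and $v=\tau/f$ satisfies $\nabla_cv=c$ and $\nabla_{\bar c}v=0$. So $V=v+\bar v$ is a cone vector field and $\varphi-\frac12v\cdot\tau$ is parallel. This is (i).

If $f=0$, then $\tau\neq0$ is parallel. Let $v\cdot\tau$ be the projection of $\varphi$ onto $T\cdot\tau$. Again $V=v+\bar v$ is a cone vector field, and $\varphi-v\cdot\tau$ is parallel. The relation $R_{c\bar d}\tau=0$ and the symmetries of $R$ force the image of $\rho$ into the line of $\tau$. But $\rho v=0$, and $\la v,\tau\ra\neq0$ on a dense set. So $\rho=0$, which gives (ii).

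Now assume that $g$ is complete. A complete manifold with a cone vector field is Euclidean \cite{T}, so it remains to exclude (iii). The set $U$ is connected, so $\kappa=\kappa_0z^{m-1}$ for a constant $\kappa_0\neq0$. Since $\bar f$ is holomorphic, $U\cap\{f\ne0\}$ is connected and dense. Thus \eqref{profile} integrates to
$$|dz|^2=z\bigl(c_0+\tfrac{\kappa_0}mz^m\bigr),\qquad c_0\in\mathbb R .$$
If $\kappa_0>0$, then $z$ reaches infinity along a gradient line of finite length, which is impossible.

If $\kappa_0<0$, then $z$ is bounded, and a descending gradient line reaches $z=0$ in finite length. By Lemma \ref{extend}, the Ricci flat metric $z^{-2}g$ on $U$ is complete and has an asymptotically Euclidean end. It is flat by the Bishop--Gromov inequality. A conformally flat K\"ahler metric with $m\geq3$ is flat \cite[2.68]{B}, which contradicts $\kappa\neq0$.
\end{proof}

\section{Classification of conformal Killing forms}\label{class}
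We show that all the tensors $S^b$ vanish when $p$ is odd. One consequence of Theorem \ref{simons} is used repeatedly: if $\g$ is irreducible, it fixes no non-zero element of $\Lambda^bT$ for odd $b<m$.

\subsection{The middle degree}
\begin{lema}\label{kernel}
Let $1\le b\le m-2$ and $S\in\Lambda_0^{1,b}$, and let $d$ be a unit vector with $\ep^0_{\bar d}S=0$. Then $S=0$ if either $\iota_dS=0$, or $\ep^0_{\bar d'}S=0$ for some unit vector $d'\perp d$.
\end{lema}
\begin{proof}
Write $S(e)=\iota_eS$ and $\phi(e)=-\frac1{m-b}\iota_{\bar d}S(e)\in\Lambda^{b-1}d^\perp$. Then
\begin{equation}\label{eps0}
(\ep^0_{\bar d}S)(e,e')=\la e,d\ra S(e')-\la e',d\ra S(e)+e\w\phi(e')-e'\w\phi(e).
\end{equation}
So $e'\w\phi(e)$ is symmetric on $d^\perp$. It follows that $e''\w e'\w\phi(e)=0$ for all $e,e',e''\perp d$. As $b-1\le m-3$, the map $\phi$ vanishes on $d^\perp$. Taking $e=d$ in \eqref{eps0} now gives $S(e')=e'\w\phi(d)$ for $e'\perp d$. This proves the first case.

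In the second case we also have $S(e')=e'\w\phi'$ for $e'\perp d'$, with some $\phi'\in\Lambda^{b-1}T$. Comparing the two formulae on $\{d,d'\}^\perp$ gives $\phi'=\phi(d)$, since $b-1<m-2$. So $S=\ell\phi'$, and $S=0$ because $S$ is primitive.
\end{proof}

\begin{pro}\label{middle}
If $p=m$ is odd, then $S^b=0$ for all $b$.
\end{pro}
\begin{proof}
Here $b\le m-2$, and $\g$ annihilates $\psi_{0,b}$ by Proposition \ref{curv}(iii). Suppose that $S^b\not\equiv0$. By Proposition \ref{curv}(ii) there is a point where $S^b\neq0$ and $\psi_{0,b}\neq0$. At that point $T=T'\oplus T''$ is reducible, say with $\dim T''\geq2$.

We claim that $R_{c\bar d}\psi_{2,b}=-(m-b)\ep^0_{\bar d}S^b_c$. For $m>3$ this is Proposition \ref{curv}(iii). For $m=3$ we must show that $\hat\varphi=0$. In that case $\psi_{0,1}$ is a null vector $c\neq0$. The operator $\ep_{\bar d}\iota_{\bar d}$ annihilates $\ep^0_{\bar d}S^1_c$. Applying it to $R_{c\bar d}\psi_{2,1}=0$ gives $\la c,d\ra\hat\varphi(d^*,d^*)=0$ for all $d$, so $\hat\varphi=0$.

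Thus $\ep^0_{\bar d}S^b_c=0$ whenever $c$ and $d$ lie in different summands. The second case of Lemma \ref{kernel} gives $S^b_c=0$ for $c\in T'$. As $S^b$ is symmetric, the first case then gives $S^b_c=0$ for $c\in T''$. This is a contradiction.
\end{proof}

\subsection{Reduction to generic holonomy}
In this subsection and the next, $p$ is odd and $3\le p<m$. No index is exceptional, so $x=y=0$. Put $\pi=\psi_{0,1}\in T$. Then $\rho\pi=0$. Proposition \ref{curv}(iii) for $\psi_{1,0}=\pm\bar\pi$ shows that $S^1_c$ is a non-zero constant multiple of the endomorphism $R_{c\bar\pi}$.

\begin{pro}\label{reduce}
We have $S^b=0$ for $b\geq3$. Moreover $\g\supseteq\mathfrak{su}(T)$ wherever $S^1\neq0$.
\end{pro}
\begin{proof}
First, $S^1=0$ at points where $T=T'\oplus T''$ is reducible. Indeed, let $c\in T'$ and $0\neq d\in T''$. Then $\iota_{\bar d}S^1_c=0$. Applying $\iota_c$ to $R_{c\bar d}\psi_{2,1}=0$ removes the term containing $\overline{S^3}$ and leaves $\ep_{\bar d}S^1(c,c)=0$. So $S^1$ vanishes on $T'\times T'$, and likewise on $T''\times T''$. It vanishes on $T'\times T''$ because $R_{c\bar\pi}d=0$.

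Next let $b\geq3$, so that $\g$ annihilates $\psi_{0,b}$. On the open set where $\g$ is irreducible we have $\psi_{0,b}=0$, hence $S^b=0$. Suppose that $S=S^b\ne0$ at some other point. We may assume that, near this point, the smallest subspace $\mathcal N$ with $\psi_{0,b}\in\Lambda^b\mathcal N$ has constant rank. Since $S^1=0$ there,
$$R_{c\bar d}\psi_{1,b-1}=\tfrac{m-p}{m-b}\iota_{\bar d}S_c .$$
Hence $S_c=0$ for $c\in T_0$, and $\iota_{\bar d}S_c=0$ for $c\in T_i$ and $d\perp T_i$. By symmetry $S=\sum_{i\geq1}S_i$ with $S_i\in\Sym^2T_i^*\otimes\Lambda^bT_i$ trace-free. Choose $i$ with $S_i\neq0$. Then $\dim T_i>b$.

If $\g_i=\mathfrak{sp}(T_i)$, then $\iota_{\overline{jc''}}\,\iota_{\overline{jc'}}S_i(c,e)$ is symmetric in $c,c'$ by \eqref{hk}. It is also skew in $c',c''$, so $S_i=0$.

Otherwise $\g_i$ contains $J|_{T_i}$ or equals $\mathfrak{su}(T_i)$. In both cases $\mathcal N\perp T_i$. A second derivative of a section of $\Lambda^b\mathcal N$ has at most two factors in $\mathcal N^\perp$. As $b\geq3$, Proposition \ref{curv}(ii) gives
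$$|S_i|^2=\la\nabla^{1,0}\nabla^{1,0}\psi_{0,b},S_i\ra=0 .$$
Both cases are contradictory, so $S^b=0$.

Finally let $S^1\neq0$ at a point, so that $\g$ is irreducible and $\pi\neq0$. The symmetric case is excluded by $\rho\pi=0$. Suppose that $\g=\mathfrak{sp}(T)$. Given independent vectors $c,e$ with $\Omega(c,e)=0$, choose $c'$ with $\Omega(c',c)=0\neq\Omega(c',e)$. Apply both sides of \eqref{hk} to $\psi_{2,1}$ and evaluate on $(e,c)$. By \eqref{eps0}, $S^1(c,c)$ lies in the span of $c$ and $e$. As $m\geq4$, varying $e$ shows that $S^1(c,c)$ is a multiple of $c$. So $S^1$ is a pure trace and must vanish, a contradiction.
\end{proof}

\subsection{Generic holonomy}
\begin{pro}\label{generic}
We have $S^1=0$.
\end{pro}
\begin{proof}
Suppose not, and work on the open set where $S^1\neq0$. There $\g\supseteq\mathfrak{su}(T)$. By Proposition \ref{curv}(iii), all the $\psi_{a,b}$ vanish except for $\pi$, $\phi=\psi_{2,1}$ and their conjugates.

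\smallskip
\emph{Step 1: the equations.} Since $x=y=0$, both $P$ and $Q$ lie in $\mathcal C$. Decomposing \eqref{prol} gives, for the pair $(A,B)_{a,b}$,
\begin{equation}\label{dAB}
\begin{split}
\nabla_c(A,B)_{a,b}&=(1,-k)\bigl(\ep^0_cC_{a,b-1}+\delta_{a1}S^b_c\bigr)-\frac{(1,l)}{k+l-1}\,\iota_cC_{a+1,b},\\
\nabla_{\bar c}(A,B)_{a,b}&=(1,k)\bigl(\ep^0_{\bar c}C_{a-1,b}\pm\delta_{b1}\overline{S^a_c}\bigr)+\frac{(1,-l)}{k+l-1}\,\iota_{\bar c}C_{a,b+1}.
\end{split}
\end{equation}
From $\psi_{0,3}=0$ we get $u^1_{1,3}=0$. So $\ep_c^0C_{1,2}=\nabla_cu^1_{1,3}=0$, whence $C_{1,2}=0$ and $C_{2,1}=0$.

Next, $(A,B)_{3,1}=0$ because $\psi_{3,0}$ and $\psi_{3,2}$ vanish. Also $(A,B)_{2,2}=0$. For $p\geq5$ this follows from $\psi_{2,3}=\psi_{3,2}=0$. For $p=3$ the form $A_{2,2}$ is parallel by \eqref{dAB}, hence $\mathfrak{su}(T)$-invariant, hence zero.

Put $\sigma=A_{2,0}$, $\gamma=C_{1,0}$ and $F=u^4_{1,1}$. As $\psi_{3,0}=0$, we have $B_{2,0}=k\sigma$. Since $l\neq k$, equations \eqref{nodes} and \eqref{dAB} now give
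\begin{equation}\label{system}
\nabla_c\sigma=0,\quad\nabla_{\bar d}\sigma=\ep_{\bar d}\gamma,\quad\nabla_c\phi=(p-1)\ep^0_c\sigma,\quad\nabla_{\bar d}\phi=\ep^0_{\bar d}F,\quad\nabla_{\bar d}F=0 .
\end{equation}
Moreover $\nabla_{\bar d}\pi$ is a non-zero constant multiple of $\iota_{\bar d}\bar\sigma$.

\smallskip
\emph{Step 2: $\sigma=0$.} Suppose that $\sigma\neq0$ on an open set. We have $R_{c\bar d}\sigma=\ep_{\bar d}\Sigma_c$ with $\Sigma_c=\nabla_c\gamma$, and $\Sigma\neq0$ because $\g\supseteq\mathfrak{su}(T)$. On forms of type $(q,0)$ one has $\iota_dR_{c\bar d}=-\iota_{\rho c}$. Applied to $\sigma$ and to $\sigma\w\sigma$, this yields
$$(m-1)\Sigma_c=-\iota_{\rho c}\sigma,\qquad(m-3)\Sigma_c\w\sigma=(m-1)\Sigma_c\w\sigma .$$
So $\Sigma_c\w\sigma=0$ and $\sigma$ is decomposable. Let $D$ be the plane orthogonal to $\ker\sigma$.

By the Bianchi identity $\ep_{\bar c}R_{c\bar d}\sigma=0$, the tensor $\Sigma$ is symmetric. This means that $\sigma(\rho\,\cdot,\cdot)+\sigma(\cdot,\rho\,\cdot)=0$. Hence $\rho$ preserves $D$ and is trace-free on it. As $\Sigma\ne0$, it is invertible on $D$. So $\rho\pi=0$ implies $\iota_\pi\sigma=0$.

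Differentiating $\sigma\w\sigma=0$ gives $\sigma\w\gamma=0$, because $m\geq4$. Thus $\gamma(\pi)=0$. Now differentiate $\iota_\pi\sigma=0$ along $\bar d$, with $0\neq d\in D$. We find $\nabla_{\bar d}\pi\in\ker\sigma$. But $\nabla_{\bar d}\pi$ is a non-zero vector in $D$, a contradiction.

\smallskip
\emph{Step 3: the endomorphism $F$.} Now $\pi$ is a holomorphic vector field, and $F$ is a holomorphic trace-free endomorphism of $T$. As $\psi$ is real, $u^2_{1,1}=\pm F^*$. As $p\ne m$, the form $u^1_{1,1}$ is a combination of $u^4_{1,1}$ and $u^2_{1,1}$ in which the second coefficient is non-zero. After multiplying $F$ by a non-zero constant, \eqref{nodes} therefore gives
$$\nabla\pi=\mu F+F^*+f\cdot1$$
for some constant $\mu$ and some function $f$. We have $\nabla_{\bar d}(\nabla\pi)=-R_{\pi\bar d}$, which is trace-free. Consequently
$$F_c:=\nabla_cF=-R_{c\bar\pi},\qquad F_ce=F_ec,\qquad\tr F_c=0 .$$
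Then $\nabla_{\bar d}F_c\,e=-[R_{c\bar d},F]e$ is also symmetric in $c,e$. This means that $R_{Fc,\bar d}=R_{c\bar d}F$. In particular $F_{Fc}=F_cF$.

Put $G=[F,F^*]$. The Lie derivative $\mathcal L_\pi F=F_\pi-[\nabla\pi,F]=G-R_{\pi\bar\pi}$ is holomorphic and Hermitian, so it is parallel. It is also trace-free, so it vanishes by irreducibility. Thus $F_\pi=-G$.

\smallskip
\emph{Step 4: $G=0$.} By Proposition \ref{curv}(iii), $R_{c\bar d}\phi$ is a constant multiple of $\ep^0_{\bar d}F_c$. Using the symmetries of $R$ and $\rho\pi=0$, we compute
$$\la\ep^0_{\bar d}F_c,\phi\ra=-\sum_e\la c,R_{\pi\bar e}(\phi(d,e))\ra=-\sum_e\la c,(R_{\pi\bar e}\phi)(d,e)\ra .$$
By \eqref{eps0}, $\sum_e(R_{\pi\bar e}\phi)(d,e)$ is a constant multiple of $F_\pi d=-Gd$. So $\la R_{c\bar d}\phi,\phi\ra$ is a constant multiple of $\la Gc,d\ra$. Furthermore
$$\la\ep^0_{\bar d}F,\ep^0_{\bar c}F\ra=|F|^2\la c,d\ra-\la Fc,Fd\ra-\tfrac1{m-1}\la F^*c,F^*d\ra .$$
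By \eqref{system}, $\partial\bar\partial|\phi|^2$ therefore corresponds, up to a non-zero constant factor, to the endomorphism $|F|^2+c_1F^*F+c_2FF^*$, with constants $c_1,c_2$.

This form is $\partial$-closed. So is the form corresponding to $F^*F$, because $F_ce=F_ec$. With $\beta(c)=\nabla_c|F|^2=\tr(F_cF^*)$ we obtain
\begin{equation}\label{closed}
\beta(c)e-\beta(e)c+c_2\bigl(F_cF^*e-F_{F^*c}\,e\bigr)=0 .
\end{equation}
The trace in $e$ gives $(m-1+c_2)\beta=0$. Note that $\tr(FF_c)=\tr F_{Fc}=0$, and that
$$\beta(F\pi)=-\tr(GFF^*)=-\tfrac12|G|^2=\tr(GF^*F).$$
Put $c=\pi$ in \eqref{closed}, apply $F$, and take the trace in $e$. This gives $(1+c_2)|G|^2=0$. At a point where $G\neq0$ we would have $c_2=-1$. Then $\beta=0$ since $m>2$, contrary to the formula for $\beta(F\pi)$. So $G=0$.

\smallskip
\emph{Step 5.} The functions $\tr F^n$ are holomorphic, and $\nabla_c\tr F^n=n\tr F_{F^{n-1}c}=0$. So $F$ is normal with locally constant eigenvalues. Hence $F^*$ is locally a polynomial in $F$ with constant coefficients, and is holomorphic. Thus $F$ is parallel and $R_{c\bar\pi}=0$. This contradicts $S^1\neq0$.
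\end{proof}

\subsection{Global classification}
\begin{proof}[Proof of Theorem \ref{main2}]
All the $S^b$ vanish, by Propositions \ref{middle}, \ref{reduce} and \ref{generic}. If $R\psi\equiv0$, then $\psi$ is conical by Proposition \ref{flat}.

Otherwise Proposition \ref{curv}(iii) shows that $p=m$, and that $\varphi=\psi_{m-1,1}$ satisfies $R_{c\bar d}\varphi=c\cdot\hat\varphi(d^*,\cdot)$. The set $U=\{R\psi\neq0\}$ is the set where $\hat\varphi\neq0$. On $U$ we have $\rho\neq0$, since $\hat\varphi=R_{c\bar c}\varphi$. Also $\g$ is irreducible there. Indeed, $R_{c\bar d}\varphi\neq0$ for every $c\neq0$ as soon as $\hat\varphi(d^*,\cdot)\neq0$.

So $J\in\g$ on $U$. The other components of $\psi$ have odd degree and are annihilated by $\g$, hence they vanish on $U$. In particular $\psi_{m-3,1}=0$, so $u^1_{m-2,1}$ vanishes, and with it $u^4_{m-2,1}$. By \eqref{nodes}, $\varphi$ is special on $U$. Lemma \ref{extend} shows that $U$ is dense. So $\psi=\varphi+\bar\varphi$ on $M$, with $\varphi$ as in Theorem \ref{main1}(iii).

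If $g$ is complete, this second case is excluded by Theorem \ref{main1}. The distribution $E$ splits the universal cover by de Rham's theorem. The factor tangent to $E$ carries a cone vector field, so it is Euclidean \cite{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{xy}, $\rho$ annihilates $\psi_{0,2}$. So $\psi_{0,2}=0$ by (R), and Proposition \ref{curv} gives $S^2=0$ and $S^0=0$.

Where (R) holds, $\ker\rho$ has dimension at most one. By Theorem \ref{simons}, a $\g$-invariant form of type $(a,b)$ with $|a-b|\geq2$ then vanishes. This applies to $\psi_{0,b}$ for $b\geq4$, so all the $S^b$ vanish. It then applies to every non-exceptional $\psi_{a,b}$ with $a\neq b$.

We now use \eqref{nodes} to examine $(A,B)_{a,b}$ for $a<b$.
\begin{itemize}
\item Let $a\geq1$. Then $u^1_{a,b}=0$, which suffices if $k=0$. If $k\geq1$, then also $u^2_{a,b}=0$, unless $p=m$ and $(a,b)=(1,m-2)$. In that case $u^3_{a,b}=0$, since $m\geq6$.
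\item Let $a=0$ and $b\geq3$. If $k=0$, then $u^3_{0,b}=0$. If $k\geq1$, then $u^2_{0,b}=0$. Also $u^4_{0,b}=0$, unless $p=m$ and $b=m-1$.
\end{itemize}
So only the indices $(0,1)$, $(0,m-1)$ for $p=m$, and their conjugates survive, and $u^2_{0,1}=0$. By \eqref{nodes}, $\psi_{a,a}$ is parallel for $a\geq2$, and $\psi_{1,m-1}$ is special when $p=m$.

Subtract these parts and put $p=2k$. There remains a conformal Killing form $\ell^{k-1}\phi$, with $\phi$ of type $(1,1)$. It has $A=\ell^kv$ and $B=k\ell^{k-1}(v^{1,0}-v^{0,1})$ for some $1$-form $v$. As $k\le m-2$, the equation $dA=0$ gives $dv=0$. Equation \eqref{ck} becomes
$$\nabla_c\phi=p\,\ep_cv^{1,0}+v(c)\,\ell,\qquad\nabla_{\bar c}\phi=-p\,\ep_{\bar c}v^{0,1}+v(\bar c)\,\ell .$$
Thus $d\lambda\phi=(m-p)v$. So $v=dh$, globally if $p\neq m$ and locally otherwise. The form $\chi=\phi-h\ell$ satisfies
$$\nabla_c\chi=p\,\ep_c\partial h,\qquad\nabla_{\bar c}\chi=-p\,\ep_{\bar c}\bar\partial h ,$$
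which is the equation for a Hamiltonian $2$-form \cite{ACG}. Finally $\lambda\chi+ph$ is constant. Hence $\phi=\chi-\frac1p\la\chi,\omega\ra\omega$ up to a constant multiple of $\omega$.
\end{proof}

\section{Conformal Killing forms from hyperbolic monopoles}\label{examples}
\subsection{The local construction}
Let $(N^{2(m-2)},g_N,\omega_N)$ be a K\"ahler manifold. Let $W>0$ be a harmonic function on an open part of hyperbolic $3$-space, with metric $g_H=q^{-2}(dx^2+dy^2+dq^2)$ and orientation $dx\w dy\w dq$. On a circle bundle over the product, choose a connection $\Theta$ with $d\Theta=2\omega_N+*dW$, and put
$$g_0=g_N+Wg_H+W^{-1}\Theta^2,\qquad g=q^2g_0,\qquad\omega=q^2\omega_N+W\,dx\w dy+q\,dq\w\Theta .$$
When $N$ is a point, this is the Ansatz of LeBrun \cite{L}; the resulting conformal Killing $2$-forms were noted in \cite{GW}. Twisting a K\"ahler manifold over a base in this way is an instance of the Weinstein construction studied in \cite{NO}.

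The form $\omega$ is closed. The $(1,0)$-forms are spanned by those of $N$, by $d\zeta=dx+i\,dy$ and by $\vartheta=q^{-1}W\,dq+i\Theta$. We have
$$d\vartheta=q^{-1}(W_x-iW_y)\,d\zeta\w dq+iq^{-1}W_q\,dx\w dy+2i\omega_N ,$$
which has no $(0,2)$-part. So $g$ is K\"ahler. Put
$$\sigma=q^2\,\mathrm{Im}(d\zeta\w\vartheta)=q^2dx\w\Theta+qW\,dy\w dq .$$
This form has type $(2,0)+(0,2)$, and satisfies $|\sigma|^2=2q^2$ and $d\sigma=-2\,dx\w\omega$.

\begin{pro}\label{monopole}
For $1\le k\le m-1$, the form $\psi_k=x\,\omega^k-k\,\omega^{k-1}\w\sigma$ is a conformal Killing form of $g$.
\end{pro}
\begin{proof}
For a function $u$ on hyperbolic space set
$$\Phi(u)=u\,\omega_N^k-k\,\omega_N^{k-1}\w(du\w\Theta+W*du)+k(k-1)\,uW\,\omega_N^{k-2}\w\mathrm{vol}_H\w\Theta .$$
Then $\Phi(1/q)=q^{-2k-1}\omega^k$. This is a conformal Killing form of $g_0$, because $\omega^k$ is parallel for $g$.

The construction of $g_0$ and $\Phi$ does not depend on the choice of oriented half-space coordinates. So $\Phi(u)$ is conformal Killing for every horospherical function $u=((x-t)^2+y^2+q^2)/q$, $t\in\mathbb R$. As $\Phi$ is linear, the same holds for $u=x/q$. Finally $q^{2k+1}\Phi(x/q)=\psi_k$.
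\end{proof}

Thus the conformal class of $g$ contains a $2$-sphere of K\"ahler metrics. In the compact case, the complex structures of two non-homothetic conformally related K\"ahler metrics must commute \cite{MMP}; here they generally do not.

\subsection{Complete examples}
\begin{proof}[Proof of Theorem \ref{main4}]
Choose a non-empty finite set of points $p_j$ in hyperbolic space, and let
$$W=1+\sum_j\bigl(e^{2\,\mathrm{dist}(p_j,\cdot)}-1\bigr)^{-1}.$$
By \cite{L}, the $4$-dimensional Ansatz, with connection $\Theta_X$, extends to a K\"ahler surface $X$. This surface is a blow-up of $\mathbb C^2$ at collinear points. It is obtained by adding one fixed point of the circle action over each $p_j$, and a fixed line $\{q=0\}$. On $X^\circ=\{q>0\}$, the functions $x,y,q,W^{-1}$ and the form $W^{-1}\Theta_X$ are smooth. So are the K\"ahler forms attached to all choices of half-space coordinates.

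Let $N=\mathbb{CP}^{m-2}$ be the quotient of the unit sphere $S^{2m-3}$, with Hopf connection $\Theta_0$, so that $d\Theta_0=2\omega_N$. With $\Theta=\Theta_0+\Theta_X$, the tensors $g$, $\omega$ and $\psi_k$ are smooth on the associated bundle $S^{2m-3}\times_{S^1}X^\circ$.

For small $q$ this bundle is the product of $\mathbb C$ with a punctured ball of radial coordinate $q$ in $\mathbb C^{m-1}$. There $W=1+q^2w$ and $\Theta=\Theta_0+\eta$, where $w$ and $\eta$ are smooth in $(x,y,q^2)$. The forms $q\,dq$ and $q^2\Theta_0$ are smooth on $\mathbb C^{m-1}$, and $W=1$, $\eta=0$ gives the flat metric. Hence $g$, $\omega$ and $\sigma$ extend smoothly across $q=0$.

Let $M$ be the resulting K\"ahler manifold. It is complete, because $g\geq dx^2+dy^2+dq^2$ and $x^2+y^2+q^2$ is proper.

Suppose that $\psi_k$ is a sum of forms of the three types in the statement. Conical forms are annihilated by the curvature, and the other two types have no component in $\omega^{k-1}\w\Lambda^{2,0}$. So $R\sigma=0$. The form $d\psi_1=3\,dx\w\omega$ has no $(3,0)$-part, so \eqref{ck} gives $\nabla^{1,0}\sigma^{2,0}=0$. Together these imply that $|\sigma^{2,0}|^2=q^2$ is plurisubharmonic.

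However, $M$ contains copies of $X$ as complex submanifolds. The vertical segment from a lowest point $p_j$ down to $q=0$ lifts to a compact complex curve in $X$, on which $q$ is not constant. This contradicts the maximum principle.
\end{proof}

\end{document}
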